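\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\arabic*)}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\degt}{deg_t}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\GKdim}{GKdim}

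\title{Graded Ore extensions and dual reflection groups without local duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ait Mohamed and El-Baz showed that the coefficient algebra of an Artin--Schelter Gorenstein or regular graded Ore extension has the same property, and used this to classify the dual reflection groups of Ore extensions. We give short proofs of both theorems, over an arbitrary field, from elementary homological algebra. The main tool is the vanishing of $\Tor$ between the trivial module and an injective module with zero socle. It replaces both local duality and the structure theory of dual reflection groups. A direct proof of the Rees lemma for Ore extensions replaces the theory of twisted Calabi--Yau algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Over the complex numbers, the finite linear groups whose invariants form a polynomial ring are the reflection groups \cite{ST,Che}. In noncommutative invariant theory one replaces the polynomial ring by an Artin--Schelter (AS) regular algebra \cite{AS}, and one may also replace the action of a group by a grading. Let $B$ be a noetherian AS regular domain generated in degree one, graded by a finite group $G$. Following Kirkman, Kuzmanovich and Zhang \cite{KKZ}, we call $G$ a \emph{dual reflection group} for $B$ when the identity component $B_e$ is AS regular.

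Ore extensions supply many of the known examples \cite{GKMV,BR}. Buzaglo and Rogalski reduced the study of compatible gradings of $A[t;\sigma]$ to that of gradings of $A$ \cite[Proposition 6.1]{BR}. Ait Mohamed and El-Baz \cite{AE} then treated all graded Ore extensions $A[t;\sigma,\delta]$. Their classification and the descent theorem on which it rests are the first two theorems in the introduction of \cite{AE}. The purpose of this paper is to give simpler proofs of both.

The field $\kk$ is arbitrary. Every grading by a group is assumed to refine the $\mathbb N$-grading and to be faithful, which means that its support generates the group. The remaining terminology is explained in Section \ref{sec:prelim}.

We begin with the descent theorem, which we prove together with its converse.

\begin{introtheorem}\label{thm:A}
Let $R$ be a noetherian connected graded algebra, $\sigma$ a graded automorphism of $R$, and $\delta$ a $\sigma$-derivation raising degrees by $m\ge1$. Put $S=R[t;\sigma,\delta]$ with $\deg t=m$.
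\begin{enumerate}
\item The algebra $S$ is AS Gorenstein of dimension $D$ and Gorenstein parameter $\ell$ if and only if $R$ is AS Gorenstein of dimension $D-1$ and Gorenstein parameter $\ell-m$.
\item The algebra $S$ is AS regular if and only if $R$ is.
\end{enumerate}
\end{introtheorem}

The implications from $S$ to $R$ are due to Ait Mohamed and El-Baz, and those from $R$ to $S$ are older \cite{ZZ,LWW}. In \cite{AE} the spaces $\Ext^i_R(\kk,R)$ are found by comparing Hilbert series. Outside the regular case, the injective dimension of $R$ is then bounded by means of a balanced dualizing complex and local duality for $S$ \cite{YZ,VdB}. We obtain this bound by embedding $S\otimes_RM$ in its injective hull.

For the classification, let $A$ be a noetherian AS regular domain generated in degree one, and let $B=A[t;\sigma,\delta]$ be a graded Ore extension with $\deg t=1$. As in \cite{AE}, a grading of $B$ by a group is called \emph{compatible with the Ore structure} when the subalgebra $A$ is graded and the element $t$ is homogeneous.

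\begin{introtheorem}\label{thm:B}
Let $B=A[t;\sigma,\delta]$ be graded by a finite group $G$, compatibly with the Ore structure. Write $t\in B_\gamma$, let $r$ be the order of $\gamma$, and put $K=\supp(A)$. The following are equivalent.
\begin{enumerate}
\item $G$ is a dual reflection group for $B$.
\item $K$ is a dual reflection group for $A$, and $K\cap\langle\gamma\rangle=\{e\}$.
\end{enumerate}
When they hold, $G=K\rtimes\langle\gamma\rangle$ and
\[
B_e=A_e[t^r;\sigma^r|_{A_e},\delta|_{A_e}],
\]
with $\delta=0$ if $r>1$. If in addition $\delta\neq0$, then $\gamma=e$, each $A_g$ is stable under $\sigma$ and $\delta$, and $(A_e)_1\neq0$.
\end{introtheorem}

In \cite{AE} this is proved over an algebraically closed field of characteristic zero. Besides descent, that proof relies on two substantial results. One is the ascent of regularity, which is taken from the theory of twisted Calabi--Yau algebras \cite{LWW,RRZ}. The other is the theorem that each component $B_g$ is free of rank one over $B_e$ \cite[Theorem 3.5(1)]{KKZ}. We quote neither. Ascent is part of Theorem \ref{thm:A}, and freeness follows from the same lemma that bounds the injective dimension of $R$.

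The whole argument thus rests on two short lemmas. Lemma \ref{lem:vanish} is the vanishing statement for injective modules with zero socle. It comes from a classical isomorphism of Cartan and Eilenberg \cite[VI.5]{CE}, and related computations are familiar in commutative algebra \cite{EJ}. Lemma \ref{lem:rees} extends the Rees lemma \cite{Rees} to Ore extensions. Its statement is not new: Schneider and Venjakob proved it for skew power series rings and remarked that it holds for skew polynomial rings \cite[Introduction and Proposition 3.1]{SV}. We include a direct proof. Our contribution is the observation that these two lemmas suffice, and in particular the two applications of Lemma \ref{lem:vanish}. The final deduction of Theorem \ref{thm:B}, which uses only supports and leading coefficients, follows \cite{AE} and \cite{BR}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} lists the textbook facts that we use. Section \ref{sec:gor} contains the two lemmas and the proof of Theorem \ref{thm:A}. Section \ref{sec:drg} establishes freeness and Theorem \ref{thm:B}.

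\section{Preliminaries}\label{sec:prelim}

This section sets up notation for graded modules, Ore extensions and gradings by groups.

An $\mathbb N$-graded algebra $T$ is \emph{connected graded} if $T_0=\kk$ and each $T_n$ is finite-dimensional. We put $T_+=\bigoplus_{n>0}T_n$ and $\kk=T/T_+$. Modules are $\mathbb Z$-graded left modules unless we say otherwise, and right modules are modules over $T^\op$. The shift is given by $M(j)_n=M_{j+n}$. The space $\Hom_T(M,N)$ is spanned by the homogeneous maps of all degrees. Injective modules, derived functors and homological dimensions are taken in the graded category.

\begin{definition}\label{def:AS}
A connected graded algebra $T$ is \emph{AS Gorenstein} of dimension $d$ and Gorenstein parameter $\ell$ if, on the left and on the right, $\injdim T=d$ and
\begin{equation}\label{eq:AS}
\Ext^d_T(\kk,T)\cong\kk(\ell),\qquad\Ext^i_T(\kk,T)=0\quad(i\neq d).
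\end{equation}
It is \emph{AS regular} if also $\gldim T=d$ and $\GKdim T<\infty$.
\end{definition}

Let $T$ be noetherian and connected graded. We use the following standard facts and their right-hand versions.

\begin{enumerate}[label=\upshape(F\arabic*)]
\item\label{F:free} A finitely generated module $M$ has a minimal resolution by finitely generated free modules, and $M$ is free if $\Tor_1^T(\kk,M)=0$. We have $\gldim T=\pd_T\kk$. If this number $p$ is finite, then $\Ext^p_T(\kk,T)\neq0$ by Nakayama's lemma. In particular, an AS Gorenstein algebra of dimension $d$ and finite global dimension has global dimension $d$.

\item\label{F:inj} The \emph{socle} of $M$ is $\soc M=\{x\in M\mid T_+x=0\}$. A module has the same socle as its injective hull, and the minimal injective resolution $I^\bullet$ of $M$ satisfies $\soc I^j\cong\Ext^j_T(\kk,M)$. Direct sums of injective modules are injective.

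\item\label{F:dual} Let $V^*=\Hom_\kk(V,\kk)$ denote the graded dual. It is exact and $T^{**}=T$, so tensor--Hom adjunction gives
\[
\Ext^i_T(M,T)\cong\Tor_i^T(T^*,M)^*
\]
for every module $M$. The module $T^*$ is zero in positive degrees and is the injective hull of $\kk$.

\item\label{F:dev} If $\Tor_i^T(\kk,M)=0$ for some $i$, then $\Tor_i^T(X,M)=0$ for every right module $X$ that is bounded above. Indeed, $X$ is the directed union of its finite-dimensional submodules, and these are iterated extensions of shifts of $\kk$.
\end{enumerate}

Let $R,\sigma,\delta$ be as in Theorem \ref{thm:A}. Thus $\delta(ab)=\sigma(a)\delta(b)+\delta(a)b$ and $\delta(R_n)\subseteq R_{n+m}$. The \emph{graded Ore extension} $S=R[t;\sigma,\delta]$ has the relations $ta=\sigma(a)t+\delta(a)$ for $a\in R$, with $\deg t=m$. By \cite[\S1.2]{MR}, it is noetherian and
\begin{equation}\label{eq:free}
S=\bigoplus_{n\ge0}Rt^n=\bigoplus_{n\ge0}t^nR,\qquad S^\op=R^\op[t;\sigma^{-1},-\delta\sigma^{-1}].
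\end{equation}
So every statement about left modules over graded Ore extensions has a counterpart for right modules. Both $R$ and $S$ are finitely generated algebras, and $\dim R_{\le n}\le\dim S_{\le n}\le(n+1)\dim R_{\le n}$. Hence
\begin{equation}\label{eq:GK}
\GKdim R\le\GKdim S\le\GKdim R+1.
\end{equation}
Write $\degt$ and $\lc$ for the degree in $t$ and the leading coefficient of a nonzero element $\sum a_nt^n$. If $R$ is a domain, then so is $S$, and
\begin{equation}\label{eq:lc}
\degt(uv)=\degt u+\degt v,\qquad\lc(uv)=\lc(u)\,\sigma^{\degt u}(\lc(v)).
\end{equation}

Finally, let $T=\bigoplus_{g\in G}T_g$ be a noetherian connected graded algebra, graded by a finite group $G$. By our convention each $T_g$ is an $\mathbb N$-graded subspace, and $T_0\subseteq T_e$. A $T_e$-submodule $M\subseteq T_g$ can be recovered from the left ideal $TM$, since $TM\cap T_g=M$. The same holds on the right. Therefore
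\begin{equation}\label{eq:fin}
T_e\text{ is noetherian, and }T\text{ is a finitely generated }T_e\text{-module on each side.}
\end{equation}
If $T$ is a domain, then the support $\supp(T)=\{g\mid T_g\neq0\}$ is closed under multiplication, so it is a subgroup of $G$.

\section{The Gorenstein property under Ore extension}\label{sec:gor}

This section is devoted to Theorem \ref{thm:A}. We state the vanishing lemma for a pair of algebras. It is used here with $C=T$, and in Section \ref{sec:drg} with $C=T_e$.

\begin{lemma}\label{lem:vanish}
Let $C\subseteq T$ be noetherian connected graded algebras such that $\Ext^i_{C^\op}(\kk,T)$ is finite-dimensional for every $i$. Let $E$ be an injective $T$-module with $\soc E=0$. Then
\[
\Tor_i^C(X,E)=0
\]
for every $i$ and every right $C$-module $X$ that is bounded above.
\end{lemma}

\begin{proof}
Resolve $\kk_C$ by a complex $P_\bullet$ of finitely generated free modules. The map
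\[
P_\bullet\otimes_CE\longrightarrow\Hom_T\big(\Hom_{C^\op}(P_\bullet,T),E\big),\qquad p\otimes x\longmapsto\big(f\mapsto f(p)x\big),
\]
is an isomorphism of complexes, as one checks on the free module $C$. Since $\Hom_T(-,E)$ is exact,
\[
\Tor_i^C(\kk,E)\cong\Hom_T\big(\Ext^i_{C^\op}(\kk,T),E\big).
\]
The right side is zero, because the top component of a nonzero finite-dimensional submodule of $E$ would lie in $\soc E$. Now apply \ref{F:dev}.
\end{proof}

For the rest of this section, $R$ and $S$ are as in Theorem \ref{thm:A}. If $N$ is an $R$-module, then ${}^\sigma N$ is the space $N$ with the action $a\cdot x=\sigma(a)x$. Part (1) of the next lemma is a form of \cite[7.5.2]{MR}. For part (2), compare \cite[Proposition 3.1]{SV}.

\begin{lemma}\label{lem:rees}
\leavevmode
\begin{enumerate}
\item For any $S$-modules $M$ and $N$ there is a long exact sequence
\begin{equation}\label{eq:les}
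\cdots\to\Ext^i_S(M,N)\to\Ext^i_R(M,N)\xrightarrow{\ \partial\ }\Ext^i_R(M,{}^\sigma N)(m)\to\Ext^{i+1}_S(M,N)\to\cdots.
\end{equation}
\item We have $\Hom_S(\kk,S)=0$, and $\Ext^{i+1}_S(\kk,S)\cong\Ext^i_R(\kk,R)(m)$ as graded vector spaces for all $i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P_\bullet$ be a free resolution of $M$ over $S$. By \eqref{eq:free} it is also a free resolution over $R$. For an $R$-linear map $f\colon P_i\to N$, put
\[
(\partial f)(p)=tf(p)-f(tp).
\]
If $a\in R$, the terms containing $\delta(a)$ cancel in $(\partial f)(ap)$, which leaves $(\partial f)(ap)=\sigma(a)(\partial f)(p)$. Moreover $\partial f=0$ exactly when $f$ is $S$-linear. So we have a sequence of complexes
\[
0\to\Hom_S(P_\bullet,N)\to\Hom_R(P_\bullet,N)\xrightarrow{\ \partial\ }\Hom_R(P_\bullet,{}^\sigma N)(m)\to0,
\]
and it is exact provided that $\partial$ is onto. As $b$ runs through a homogeneous $S$-basis of $P_i$, the elements $t^nb$ form an $R$-basis. Given $f'$, the recursion $f(b)=0$, $f(t^{n+1}b)=tf(t^nb)-f'(t^nb)$ defines a solution of $\partial f=f'$. Taking cohomology gives \eqref{eq:les}.

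(2) Take $M=\kk$ and $N=S$, and fix $i$. By \ref{F:free}, the functor $\Ext^i_R(\kk,-)$ commutes with direct sums. Up to the shift by $m$, the map $\partial$ therefore goes from $\bigoplus_{n\ge0}U_n$ to $\bigoplus_{n\ge0}V_n$, where
\[
U_n=\Ext^i_R(\kk,Rt^n),\qquad V_n=\Ext^i_R\big(\kk,{}^\sigma(Rt^n)\big).
\]
It sends a cocycle $p\mapsto f(p)t^n$, with $f\colon P_i\to R$, to the cocycle
\[
p\longmapsto\sigma(f(p))\,t^{n+1}+\big(\delta(f(p))-f(tp)\big)\,t^n.
\]
Thus $\partial U_n\subseteq V_{n+1}\oplus V_n$. The component $U_n\to V_{n+1}$ is bijective, since it is induced by the isomorphism $Rt^n\to{}^\sigma(Rt^{n+1})$, $at^n\mapsto\sigma(a)t^{n+1}$. Looking at top components, we see that $\partial$ is injective and that $\im\partial\cap V_0=0$. Also $V_{n+1}\subseteq\im\partial+V_n$ for every $n$. So $V_0$ is a complement to $\im\partial$, and $V_0\cong\Ext^i_R(\kk,R)$ because ${}^\sigma R\cong R$. As this holds for all $i$, the claim follows from \eqref{eq:les}.
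\end{proof}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:A}}]
(1) Apply Lemma \ref{lem:rees}(2) on both sides. It shows that $S$ satisfies \eqref{eq:AS} with the integers $D,\ell$ if and only if $R$ satisfies it with $D-1,\ell-m$. Assume that these conditions hold. They imply $\injdim S\ge D$ and $\injdim R\ge D-1$. By symmetry, it remains to prove for left modules that
\[
\injdim S\le D\iff\injdim R\le D-1.
\]

Suppose that $\injdim S\le D$, and let $M$ be any $R$-module. The element $t$ acts injectively on $N=S\otimes_RM=\bigoplus_nt^n\otimes M$. So $N$ has zero socle, and so does its injective hull $E$. Lemma \ref{lem:vanish} with $C=T=S$, together with \ref{F:dual}, gives
\[
\Ext^D_S(E,S)\cong\Tor_D^S(S^*,E)^*=0.
\]
Since $\Ext^{D+1}_S(E/N,S)=0$, it follows that $\Ext^D_S(N,S)=0$. Now $S_R$ is free, so $\Ext^D_S(N,S)\cong\Ext^D_R(M,S)$, and this space has $\Ext^D_R(M,R)$ as a direct summand. Hence $\Ext^D_R(M,R)=0$ for all $M$, that is, $\injdim R\le D-1$.

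Conversely, suppose that $\injdim R\le D-1$. By \ref{F:inj}, the free $R$-modules $S$ and ${}^\sigma S$ also have injective dimension at most $D-1$. Then \eqref{eq:les} gives $\Ext^{D+1}_S(-,S)=0$.

(2) A free resolution over $S$ is a free resolution over $R$, so $\pd_R\kk\le\pd_S\kk$. By \eqref{eq:les}, $\pd_S\kk\le\pd_R\kk+1$. Thus $\gldim R$ is finite exactly when $\gldim S$ is. The same is true of the Gelfand--Kirillov dimensions by \eqref{eq:GK}. The statement now follows from (1) and \ref{F:free}.
\end{proof}

\section{Dual reflection groups and compatible gradings}\label{sec:drg}

We now turn to Theorem \ref{thm:B}. The first step does not involve Ore extensions. It is the freeness theorem of Kirkman, Kuzmanovich and Zhang \cite[Theorem 3.5(1)]{KKZ}, which we derive from Lemma \ref{lem:vanish}.

\begin{proposition}\label{prop:free}
Let $T$ be a noetherian AS regular domain, graded by a finite group $G$ in such a way that $T_e$ is AS regular. Then for each $g\in G$ there is a nonzero $\mathbb N$-homogeneous element $f_g$ with $T_g=T_ef_g$.
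\end{proposition}

\begin{proof}
Put $C=T_e$, and let $d$ and $\ell$ be the dimension and the Gorenstein parameter of $T$. By \eqref{eq:fin} and the regularity of $C$, the module $T_C$ has a finite resolution by finitely generated free modules. Each $\Ext^i_{C^\op}(\kk,C)$ is finite-dimensional, hence so is each $\Ext^i_{C^\op}(\kk,T)$. Thus Lemma \ref{lem:vanish} applies to $C\subseteq T$.

Let $0\to T\to I^0\to\cdots\to I^d\to0$ be the minimal injective resolution of ${}_TT$. By \ref{F:inj}, $\soc I^j=0$ for $j<d$, and $\soc I^d\cong\kk(\ell)$. Splitting off the injective hull of this socle, we get $I^d\cong T^*(\ell)\oplus E$ with $E$ injective and $\soc E=0$. Let $X$ be a right $C$-module that is bounded above. By Lemma \ref{lem:vanish}, all the functors $\Tor_i^C(X,-)$ vanish on $I^0,\dots,I^{d-1}$ and on $E$. Dimension shifting gives
\begin{equation}\label{eq:shift}
\Tor_i^C(X,T)\cong\Tor_{i+d}^C(X,T^*)(\ell)\qquad(i\ge0).
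\end{equation}

First take $X=C^*$ and $i=0$. The left side is nonzero, since $C$ is a direct summand of ${}_CT$. As $T^*$ is bounded above, \ref{F:dev} applied in the second variable shows that $\Tor_d^C(C^*,\kk)\neq0$. By \ref{F:dual} this says that $\Ext^d_C(\kk,C)\neq0$. Since $C$ is AS regular, we conclude that $\gldim C=d$.

Next take $X=\kk$ and $i=1$. The right side of \eqref{eq:shift} is now zero, so $\Tor_1^C(\kk,T)=0$. By \ref{F:free}, every $T_g$ is a free $C$-module.

The support of $T$ is a subgroup that generates $G$, so all components are nonzero. Right multiplication by a nonzero element of $T_{g^{-1}}$ embeds $T_g$ in $C$. In the noetherian domain $C$ any two nonzero left ideals have nonzero intersection \cite[2.1.15]{MR}. Therefore $T_g$ has rank one.
\end{proof}

From here on we use the notation of Theorem \ref{thm:B}. By Theorem \ref{thm:A} and \eqref{eq:lc}, the algebra $B$ is a noetherian AS regular domain generated in degree one. Since $A$ is a domain, $K$ is a subgroup of $G$. From $B=\bigoplus_{g,n}A_gt^n$ and $A_gt^n\subseteq B_{g\gamma^n}$ we read off
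\begin{equation}\label{eq:comp}
B_h=\bigoplus_{n\ge0}A_{h\gamma^{-n}}\,t^n\qquad(h\in G).
\end{equation}
The following observations appear in \cite{AM,AE}.

\begin{lemma}\label{lem:supp}
We have $\sigma(A_g)=A_{\gamma g\gamma^{-1}}$ and $\delta(A_g)\subseteq A_{\gamma g}$ for all $g\in G$. The subgroup $K$ is normal in $G$, and $G=K\langle\gamma\rangle$. If $\delta\neq0$, then $\gamma\in K$.
\end{lemma}

\begin{proof}
For $a\in A_g$, the element $ta=\sigma(a)t+\delta(a)$ lies in $B_{\gamma g}$. By \eqref{eq:comp}, $\sigma(a)\in A_{\gamma g\gamma^{-1}}$ and $\delta(a)\in A_{\gamma g}$. As $\sigma$ is bijective, it maps $A_g$ onto $A_{\gamma g\gamma^{-1}}$, so $\gamma$ normalizes $K$. By \eqref{eq:comp} again, $K\langle\gamma\rangle=\supp(B)=G$. If $\delta(A_g)\neq0$, then both $g$ and $\gamma g$ lie in $K$, and hence so does $\gamma$.
\end{proof}

\begin{proof}[\textnormal{\bfseries Proof of Theorem \ref{thm:B}}]
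Suppose first that $K\cap\langle\gamma\rangle=\{e\}$. By Lemma \ref{lem:supp}, $G=K\rtimes\langle\gamma\rangle$. The same lemma shows that if $\delta\neq0$, then $\gamma=e$, so that $r=1$ and both $\sigma$ and $\delta$ preserve every $A_g$. If $\delta=0$, then $t^ra=\sigma^r(a)t^r$ for $a\in A$, and $\sigma(A_e)=A_e$. In either case \eqref{eq:comp} gives
\[
B_e=\bigoplus_{n\ge0}A_e\,t^{rn}=A_e[t^r;\sigma^r|_{A_e},\delta|_{A_e}].
\]
This is a graded Ore extension with $m=r$, and $A_e$ is noetherian by \eqref{eq:fin}. By Theorem \ref{thm:A}, $B_e$ is AS regular if and only if $A_e$ is.

To obtain the equivalence of (1) and (2), we only have to show that (1) forces $K\cap\langle\gamma\rangle=\{e\}$. Assume (1), and let $h=\gamma^n\in K$ with $n\ge0$. By Proposition \ref{prop:free}, $B_h=B_ef$ for some $\mathbb N$-homogeneous $f\neq0$. Since $B_ef$ contains the nonzero subspace $A_h$ of $A$, additivity of $\degt$ gives $f\in A$. It also contains $t^n$, say $t^n=uf$. Comparing leading coefficients by \eqref{eq:lc}, we find $1=\lc(u)\,\sigma^n(f)$. So $f$ has degree zero. Then $f\in B_e\cap B_h$, and $h=e$.

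It remains to see that $(A_e)_1\neq0$ when (1) and (2) hold and $\delta\neq0$. Since $A_1$ generates $A$, there is $g\in K$ with $\delta(A_1\cap A_g)\neq0$. As $\delta$ preserves $A_g$, this component is nonzero in degrees one and two. Proposition \ref{prop:free}, applied to the $K$-grading of $A$, gives $A_g\cong A_e(-j)$ with $j=\deg f_g$. Necessarily $j\in\{0,1\}$, and therefore $(A_e)_1\cong(A_g)_{j+1}\neq0$.
\end{proof}

\end{document}
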